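\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\Lie{g}}
\newcommand{\conj}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\SL}{\operatorname{SL}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\stage}[2]{\medskip\noindent\emph{#1. #2}\ }

\begin{document}

\title[$\Q$-forms of real representations]
{An elementary construction of $\Q$-forms for real representations
of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


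\begin{abstract}
We give a short proof of D.~Witte's theorem that a real semisimple Lie
algebra can be defined over~$\Q$ in such a way that all of its real
representations are defined over~$\Q$. The proof compares the lengths of two
lowest-weight vectors. It needs no number theory, no Galois cohomology, and no
reduction to the compact case.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Lie algebras and their representations have finite dimension. For
a split semisimple Lie algebra, it is easy to write an irreducible
representation with rational matrices: apply lowering operators to a
highest-weight vector, and take the $\Q$-span. We show that the same
construction, carried out over $\Q(i)$ with a well-chosen highest-weight
vector, proves the following theorem of D.~Witte (Morris)
\cite[Thm.~1.2]{Witte}.

\begin{thm}[see~\ref{MainCor}] \label{MainThm}
Let $\g$ be a real semisimple Lie algebra. Then there is a $\Q$-form $\g_\Q$
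of~$\g$ whose real representations all have $\Q$-forms.
\end{thm}

The compact case is due to M.~S.~Raghunathan \cite[\S3]{Raghunathan}. Two
proofs of the general case appear in~\cite{Witte}. One, by a method of R.~Pink
and G.~Prasad, uses quasi-splitness over $p$-adic fields and the reciprocity
law for quaternion algebras. The other reduces the problem to Raghunathan's
theorem for the anisotropic kernel. G.~Prasad and A.~Rapinchuk
\cite[Prop.~3 and Rem.~3]{PR} obtained another proof from their work on forms
with prescribed local behavior. Morris \cite[\S2]{Morris} then gave a shorter
one, which combines the rationality criterion of J.~Tits~\cite{Tits} with weak
approximation and an inspection of the centers of the simple groups.

Our argument uses only textbook Lie theory, and treats all~$\g$ alike. We
choose Chevalley generators of~$\g_\C$ so that complex conjugation exchanges
the raising and lowering operators, up to sign (see \S\ref{ConstructSect}).
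The essential case is that of a real representation whose complexification is
irreducible. If $v$ is a highest-weight vector, then $\conj v$ is a
lowest-weight vector. The Weyl group supplies a second lowest-weight vector,
which lies in the $\Q(i)$-form generated by~$v$. These two vectors have the
same length, so multiplying $v$ by a scalar of modulus~$1$ makes them equal.
The $\Q(i)$-form is then stable under conjugation, and its real vectors are
the desired $\Q$-form (see \S\ref{LengthSect}).

The ingredients have a long history. Our $\Q$-form of~$\g$ is essentially that
of A.~Borel \cite[\S3]{Borel}, which rests on work of
F.~Gantmacher~\cite{Gantmacher}. It comes from a maximally compact Cartan
subalgebra, whereas \cite{Witte} and \cite{Kammeyer} use a maximally split
one. The division into two cases in \S\ref{LengthSect} goes back to
\'E.~Cartan (see~\cite{Iwahori}), and the idea of using the longest element of
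the Weyl group is Raghunathan's. Maximally compact Cartan subalgebras are used
in \cite[\S8]{Onishchik} to decide which complex representations are real. The
closest earlier work is by T.~Hayashi \cite[Cor.~C and Thm.~F]{Hayashi}. He
expresses the obstruction to descent in terms of a Weyl group representative,
and finds a suitable representative for the standard form of each classical
group, case by case. What we add is the comparison of lengths, which makes it
unnecessary to compute any obstruction.

\section{The result in more detail}

\begin{notation}
Let $\g$ be a real semisimple Lie algebra, and let $F = \Q(i)$.
\begin{itemize}
\item For fields $K \subset L$, a \emph{$K$-form} of an $L$-vector space is
the $K$-span of an $L$-basis. A $K$-form of a Lie algebra is also required to
be closed under brackets.
\item If $\g_\Q$ is a $\Q$-form of~$\g$, then a real representation~$W$
of~$\g_\Q$ extends uniquely to~$\g$, and $\g_\C$ acts on $W_\C = W \oplus iW$.
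A \emph{$\Q$-form of the representation} is a $\g_\Q$-invariant $\Q$-form
of~$W$.
\item $\sigma$ is the conjugation of~$\g_\C$ with respect to~$\g$, and
$w \mapsto \conj w$ is the conjugation of~$W_\C$ with respect to~$W$. Thus
\begin{equation} \label{ConjAction}
\conj{y w} = \sigma(y) \, \conj w
\qquad \text{for $y \in \g_\C$ and $w \in W_\C$.}
\end{equation}
\item Given a Cartan subalgebra of~$\g_\C$ and simple roots
$\alpha_1,\ldots,\alpha_\ell$, with coroots $h_1,\ldots,h_\ell$,
\emph{Chevalley generators} are vectors $e_j \in (\g_\C)_{\alpha_j}$ and
$f_j \in (\g_\C)_{-\alpha_j}$, such that $[e_j,f_j] = h_j$. We write $\g_F$
for the $F$-subalgebra that they generate.
\end{itemize}
\end{notation}

\begin{defn} \label{AdaptedDefn}
Chevalley generators of~$\g_\C$ are \emph{adapted} to~$\g$ if
\begin{enumerate}
\item[(a)] $\sigma$ interchanges the sets $\{\pm e_1,\ldots,\pm e_\ell\}$ and
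$\{\pm f_1,\ldots,\pm f_\ell\}$, and
\item[(b)] some $\sigma$-invariant compact real form~$\Lie u$ of~$\g_\C$
contains $e_j - f_j$, for every~$j$.
\end{enumerate}
\end{defn}

\begin{prop}[see \S\ref{LengthSect}] \label{AdaptedGood}
If the Chevalley generators are adapted to~$\g$, then
$\g_\Q = \g_F \cap \g$ is a $\Q$-form of~$\g$, and each real representation
of~$\g_\Q$ has a $\Q$-form.
\end{prop}

\begin{prop}[see \S\ref{ConstructSect}] \label{AdaptedExist}
For every real semisimple Lie algebra~$\g$, there are Chevalley generators
of~$\g_\C$ that are adapted to~$\g$.
\end{prop}

Together, these propositions give Thm.~\ref{MainThm}, and also the more
detailed version stated in \cite[Cor.~2.6]{Witte}.

\begin{cor} \label{MainCor}
For every real semisimple Lie algebra~$\g$, there is a $\Q$-form~$\g_\Q$ with
the following properties:
\begin{enumerate}
\item each real representation of~$\g_\Q$ has a $\Q$-form, and
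\item each irreducible $\Q$-representation~$U$ of~$\g_\Q$ is irreducible
over~$\R$.
\end{enumerate}
\end{cor}

\begin{proof}
The propositions give~(1). For~(2), let $W$ be an irreducible submodule of
$U_\R = U \otimes_\Q \R$, and let $W_\Q$ be a $\Q$-form of~$W$. The
equivariant maps $W \to U_\R$ are the solutions of a system of linear
equations with rational coefficients. The inclusion is a nonzero solution, so
there is a nonzero equivariant map $W_\Q \to U$. It is surjective, since $U$
is irreducible. Hence $\dim W \ge \dim U_\R$, so $W = U_\R$.
\end{proof}

\section{Preliminaries}

Besides basic facts about roots and the Cartan decomposition, we use the
following standard theorems.

\begin{itemize}
\item \emph{Complete reducibility} \cite[Ch.~I, \S6.2]{Bourbaki}.
Representations of a semisimple Lie algebra in characteristic zero are direct
sums of irreducibles.
\item \emph{Serre's theorem} \cite[\S18.3]{Humphreys}. The Lie algebra $\g_\C$
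has a presentation on the generators $e_j$, $f_j$, $h_j$ whose relations have
integer coefficients.
\item \emph{Highest weights} \cite[\S\S20--21]{Humphreys}. A
(finite-dimensional) $\g_\C$-module generated by a highest-weight vector is
irreducible. In an irreducible module with highest weight~$\lambda$, the
vectors killed by every~$f_j$ form a line. This is the weight space for
$w_0 \lambda$, where $w_0$ is the longest element of the Weyl group. Its
nonzero elements are the \emph{lowest-weight vectors}.
\item \emph{The unitary trick} \cite[Thm.~4.69 and Prop.~4.6]{Knapp}. Every
complex representation of a compact semisimple Lie algebra has an inner
product for which the action is skew-Hermitian.
\end{itemize}

For a highest-weight vector~$v$ in a $\g_\C$-module, define
$$ M(v) = \text{the $F$-span of }
\{\, f_{j_1} f_{j_2} \cdots f_{j_k} v \mid k \ge 0,\ 1 \le j_1,\ldots,j_k \le \ell \,\} . $$
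The next lemma is also standard, but we include the proof.

\begin{lem} \label{FormsLem} \
\begin{enumerate}
\item $\g_F$ is an $F$-form of~$\g_\C$.
\item If $v$ is a highest-weight vector of an irreducible $\g_\C$-module~$X$,
then $M(v)$ is a $\g_F$-invariant $F$-form of~$X$.
\item Let $Y$ be a real vector space. If an $F$-form~$N$ of~$Y_\C$ is stable
under conjugation, then $N \cap Y$ is a $\Q$-form of~$Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Lie s$ be the Lie algebra over~$F$ that is defined by Serre's
relations. Then $\Lie s \otimes_F \C$ is defined over~$\C$ by the same
relations, so it is~$\g_\C$. The image of~$\Lie s$ is~$\g_F$.

(2) Only finitely many of the vectors $f_{j_1} \cdots f_{j_k} v$ are nonzero,
and $h_j$ multiplies each of them by an integer. Since $e_j v = 0$ and
$[e_j, f_m] = \delta_{jm} h_j$, induction on~$k$ shows that
$e_j M(v) \subset M(v)$. So $M(v)$ is $\g_F$-invariant. By~(1),
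$M(v) \otimes_F \C$ is a $\g_\C$-module. It is finite-dimensional and
generated by the highest-weight vector $v \otimes 1$, so it is irreducible.
Therefore, the natural map $M(v) \otimes_F \C \to X$ is an isomorphism.

(3) The real and imaginary parts of any element of~$N$ belong to~$N$, so
$N = (N \cap Y) \oplus i (N \cap Y)$. Hence $N \cap Y$ spans~$Y$ over~$\R$,
and $\dim_\Q (N \cap Y) = \dim_F N = \dim_\R Y$.
\end{proof}

\section{Comparing two lowest-weight vectors} \label{LengthSect}

\begin{lem} \label{SameLength}
Suppose $X$ is an irreducible $\g_\C$-module, with an inner product for which
every $e_j - f_j$ is skew-Hermitian. If $v$ is a highest-weight vector, then
$M(v)$ contains a lowest-weight vector~$v^-$, such that $\|v^-\| = \|v\|$.
\end{lem}

\begin{proof}
As operators on~$X$, we have
$$ \exp(e_j) \exp(-f_j) \exp(e_j)
= \exp \Bigl( \frac{\pi}{2} (e_j - f_j) \Bigr) . $$
Indeed, the action of $\langle e_j, h_j, f_j \rangle \cong \Lie{sl}_2(\C)$
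integrates to $\SL_2(\C)$, where both sides are
$\left[\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right]$. Call
this operator~$n_j$. The left-hand side shows that $n_j$ preserves~$M(v)$,
because $e_j$ and~$f_j$ are nilpotent operators that preserve~$M(v)$. The
right-hand side shows that $n_j$ is unitary.

The operator~$n_j$ permutes the weight spaces according to the simple
reflection~$s_j$ \cite[\S21.2]{Humphreys}. So we may write
$w_0 = s_{j_1} \cdots s_{j_r}$, and take $v^- = n_{j_1} \cdots n_{j_r} v$.
\end{proof}

\begin{proof}[{\bf Proof of Prop.~\ref{AdaptedGood}}]
Condition \ref{AdaptedDefn}(a) implies $\sigma(\g_F) = \g_F$. By parts (1)
and~(3) of Lem.~\ref{FormsLem}, the subalgebra $\g_\Q = \g_F \cap \g$ is
therefore a $\Q$-form of~$\g$.

Let $W$ be a real representation of~$\g_\Q$. By complete reducibility, we may
assume it is irreducible. Choose an irreducible $\g_\C$-submodule~$X$
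of~$W_\C$, and a highest-weight vector $v \in X$.

\stage{Case 1}{Assume $X \neq W_\C$.}
By \eqref{ConjAction}, $X \cap \conj X$ is a submodule of~$W_\C$. It is proper
and stable under conjugation, so it is the complexification of a proper
submodule of~$W$. Hence $X \cap \conj X = 0$, so the $\g$-equivariant,
$\R$-linear map $\Re \colon X \to W$ is injective. Since $W$ is irreducible,
this map is an isomorphism.

An $F$-form of a complex vector space is a $\Q$-form of the underlying real
vector space. Thus, by Lem.~\ref{FormsLem}(2), $\Re M(v)$ is a
$\g_\Q$-invariant $\Q$-form of~$W$.

\stage{Case 2}{Assume $X = W_\C$.}
Let $\Lie u$ be as in \ref{AdaptedDefn}(b), and choose an inner product
on~$W_\C$ for which $\Lie u$ acts by skew-Hermitian operators. Since
$\sigma(\Lie u) = \Lie u$, we see from \eqref{ConjAction} that
$\langle a, b \rangle + \langle \conj b, \conj a \rangle$ is another such
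inner product. Using it instead, we have $\|\conj a\| = \|a\|$ for all
$a \in W_\C$.

By \ref{AdaptedDefn}(a), each $\sigma(f_j)$ kills~$v$, so each~$f_j$
kills~$\conj v$. That is, $\conj v$ is a lowest-weight vector.
Lem.~\ref{SameLength} provides a lowest-weight vector $v^- \in M(v)$ of the
same length. Lowest-weight vectors are proportional, so
$$ \conj v = \eta^2 \, v^- ,
\qquad \text{for some $\eta \in \C$ with $|\eta| = 1$.} $$
Therefore
$$ \conj{\eta v} = \conj\eta \, \eta^2 \, v^- = \eta \, v^- \in M(\eta v) . $$
Thus, after replacing $v$ with~$\eta v$, we have $\conj v \in M(v)$. Since
$M(v)$ is $\g_F$-invariant, it follows that
$$ \conj{f_{j_1} \cdots f_{j_k} v}
= \sigma(f_{j_1}) \cdots \sigma(f_{j_k}) \, \conj v \in M(v) , $$
so $M(v)$ is stable under conjugation. By parts (2) and~(3) of
Lem.~\ref{FormsLem}, $M(v) \cap W$ is a $\g_\Q$-invariant $\Q$-form of~$W$.
\end{proof}

\begin{rem}
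The operators~$n_j$ come from the compact form~$\Lie u$, and they need not
preserve~$W$. It is enough that they preserve lengths and the $F$-form~$M(v)$.
This is why we need not realize~$w_0$ by a rational element of a group with
Lie algebra~$\g$, as is done in the compact case.
\end{rem}

\section{Construction of adapted generators} \label{ConstructSect}

What follows is the classical normal form that underlies Vogan diagrams (cf.\
\cite[\S3]{Borel} and \cite[Prop.~6.60 and \S VI.8]{Knapp}). The proof is
short, because only the simple root vectors have to be normalized.

\begin{notation}
We recall the Cartan decomposition \cite[\S VI.2]{Knapp}.
\begin{itemize}
\item $\kappa$ is the Killing form of~$\g_\C$.
\item $\theta$ is a Cartan involution of~$\g$, extended $\C$-linearly
to~$\g_\C$. Its $+1$ and $-1$ eigenspaces in~$\g$ are $\Lie k$ and~$\Lie p$.
\item $\Lie u = \Lie k + i \Lie p$. This is a $\sigma$-invariant compact real
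form of~$\g_\C$, so $\kappa$ is negative definite on~$\Lie u$.
\item $\tau$ is the conjugation of~$\g_\C$ with respect to~$\Lie u$.
\end{itemize}
Evaluating on $\Lie k$ and~$\Lie p$ shows that
$\sigma = \tau\theta = \theta\tau$.
\end{notation}

\begin{proof}[{\bf Proof of Prop.~\ref{AdaptedExist}}]
We choose the simple roots first, and then the root vectors.

\stage{Step 1}{There is a $\theta$-invariant Cartan subalgebra of~$\g_\C$,
with a system of simple roots that is permuted by~$\theta$, such that $\tau$
maps each root space to its opposite.}

Let $\Lie t$ be a maximal abelian subalgebra of~$\Lie k$, and let $\Lie h$ be
its centralizer in~$\g$. Then $\Lie h$ is $\theta$-invariant, and
$\Lie h \cap \Lie k = \Lie t$, so $\Lie h = \Lie t \oplus \Lie a$, with
$\Lie a \subset \Lie p$. We have
$$ [\Lie a, \Lie a] \subset \Lie h \cap \Lie k = \Lie t
\qquad \text{and} \qquad
\kappa \bigl( [\Lie a, \Lie a], \Lie t \bigr)
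= \kappa \bigl( \Lie a, [\Lie a, \Lie t] \bigr) = 0 . $$
Since $\kappa$ is definite on~$\Lie t$, this shows that $\Lie h$ is abelian.

Now $\Lie h_\C$ is spanned by $\Lie t + i \Lie a \subset \Lie u$, whose
elements are diagonalizable on~$\g_\C$, with purely imaginary eigenvalues.
Also, $\Lie h_\C$ is its own centralizer, because it contains~$\Lie t$. Hence
$\Lie h_\C$ is a Cartan subalgebra. The roots are purely imaginary on
$\Lie t + i\Lie a$, which is fixed pointwise by the conjugate-linear
automorphism~$\tau$. So $\tau$ maps $(\g_\C)_\alpha$ to $(\g_\C)_{-\alpha}$,
for every root~$\alpha$.

No root vanishes on~$\Lie t$, since the centralizer of~$\Lie t$ in~$\g_\C$
is~$\Lie h_\C$. So there is some $x \in i\Lie t$, such that $\alpha(x)$ is a
nonzero real number, for every root~$\alpha$. Call $\alpha$ positive if
$\alpha(x) > 0$. Because $\theta(x) = x$, the involution~$\theta$ preserves
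the set of positive roots. Hence it permutes the simple roots, say by
$\alpha_j \mapsto \alpha_{j'}$, where $j'' = j$.

\stage{Step 2}{There are Chevalley generators, such that $f_j = -\tau(e_j)$
and $\theta(e_j) = \pm e_{j'}$, for every~$j$.}

If $e$ is a nonzero element of $(\g_\C)_{\alpha_j}$, then
$\kappa \bigl( e, -\tau(e) \bigr) > 0$, because $\kappa$ is negative definite
on~$\Lie u$. By \cite[\S8.3]{Humphreys},
$$ [e, -\tau(e)] = \kappa \bigl( e, -\tau(e) \bigr) \,
\frac{2 h_j}{\kappa(h_j,h_j)} , $$
which is a positive multiple of~$h_j$. So, by rescaling, we obtain
$e_j \in (\g_\C)_{\alpha_j}$, such that $[e_j, -\tau(e_j)] = h_j$.

Make such a choice for each~$j$ with $j \le j'$. If $j = j'$, then the
involution~$\theta$ preserves the line $\C e_j$, so $\theta(e_j) = \pm e_j$.
If $j < j'$, define $e_{j'} = \theta(e_j)$. Then $\theta(e_{j'}) = e_j$ and,
since $\theta$ commutes with~$\tau$, we have
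$[e_{j'}, -\tau(e_{j'})] = \theta(h_j) = h_{j'}$. Now put $f_j = -\tau(e_j)$,
for all~$j$.

\stage{Step 3}{These generators are adapted to~$\g$.}

We have
$$ \sigma(e_j) = \tau\theta(e_j) = \pm \tau(e_{j'}) = \mp f_{j'} . $$
Since $\sigma$ is an involution, this proves \ref{AdaptedDefn}(a). Finally,
$e_j - f_j = e_j + \tau(e_j)$ is fixed by~$\tau$, so it belongs to~$\Lie u$.
This proves \ref{AdaptedDefn}(b).
\end{proof}

\end{document}
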